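\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\te}{\mathfrak t}
\newcommand{\me}{\mathfrak m}
\newcommand{\bk}{\Bbbk}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\hC}{\widehat{\mathcal C}}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\lb}{\lambda}
\newcommand{\ap}{\alpha}
\newcommand{\vp}{\varphi}
\newcommand{\wmf}{{\sf wmf}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\hot}{ht}

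\begin{document}

\title[The type of endomorphism algebras]{The Cohen--Macaulay type of
$\g$-endomorphism algebras, the Gorenstein property, and equivariant cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

\noindent
We fix a simply connected semisimple group $G$ of rank $l$, with Lie algebra
$\g$, over an algebraically closed field $\bk$. The characteristic $p$ of $\bk$
is zero or very good for $G$. All $G$-modules are finite-dimensional.

To a $G$-module $V$, A.A.~Kirillov \cite{Ki} attached the graded associative
algebra
\[
  \cC(V)=(\End V\otimes\bk[\g])^G ,
\]
which is finite over its central subalgebra $J=\bk[\g]^G$. As in \cite{Pa}, we
call it a {\it $\g$-endomorphism algebra}. We write $\cR(V)$ for its quotient by
the ideal generated by the augmentation ideal $J_+\subset J$. The algebra
$\cC(V)$ is commutative precisely when $V$ is weight multiplicity free (\wmf).
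For $p=0$ and a simple \wmf\ module $V_\lb$, D.~Panyushev proved that
$\cC(V_\lb)$ is Gorenstein, i.e., that the socle of $\cR(V_\lb)$ is a line
\cite[Theorem~5.4]{Pa}. He also conjectured that $\cC(V_\lb)$ is the equivariant
cohomology of a certain variety $X_\lb\subset\PP(V_\lb)$.

The strongest later results that we know of are also in characteristic zero.
Feigin, Frenkel, and Rybnikov \cite{FFR} showed that every simple module $V_\lb$
is cyclic over a commutative subalgebra of $U(\g)$, which acts through a complete
intersection. Building on this, Hausel \cite{Ha} found a maximal commutative
subalgebra of $\cC(V_\lb)$, the big algebra, whose Poincar\'e series is governed
by the Dynkin polynomial. Thus Panyushev's theorem has been extended to all $\lb$
at the price of passing to a subalgebra. Here we study $\cC(V)$ itself, remove
the hypotheses on $\lb$ and on the characteristic, and prove the conjecture.

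Our first result (Theorem~\ref{type}) applies to every dominant weight $\lb$.
For $p>0$, let $V_\lb$ be the indecomposable tilting module. We prove that the
{\it two-sided\/} socle of $\cR(V_\lb)$ is always a line, so that the canonical
bimodule of $\cC(V_\lb)$ is cyclic. On the other hand,
\begin{center}
{\it the Cohen--Macaulay type of $\cC(V_\lb)$ equals the largest weight
multiplicity of $V_\lb$.}
\end{center}
More precisely, the degrees in either one-sided socle are given by Lusztig's
$q$-analogue of this multiplicity. Panyushev's theorem is the case of type one
with $p=0$. Its converse follows as well: a noncommutative $\cC(V_\lb)$ has
infinite injective dimension. For $p=0$, the two inputs of the proof are
available from \cite{FFR} and from Graham's work \cite{Gr}. We prove both in a
way that also works for $p>0$.

Next, we determine all indecomposable $G$-modules for which $\cC(V)$ is
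Gorenstein (Theorem~\ref{class}). This happens if and only if $V$ is simple and
\wmf\ and, for $p>0$, the factors in its Steinberg decomposition are Weyl
modules. The last condition is a genuine restriction. In positive characteristic
there are infinite series of simple modules for which $\cC(V)$ is commutative
but not Gorenstein.

Finally, let $\bk=\CC$, let $G$ be simple, and let $V_\lb$ be \wmf. Panyushev
proved his conjecture \cite[6.2]{Pa} for minuscule $\lb$ and obtained partial
results for the other weights. Hausel \cite[\S4.1]{Ha} outlines a proof for the
symmetric powers in type $A$. We prove the conjecture in all cases
(Theorem~\ref{conj}), by observing that $X_\lb$ is always a finite quotient of a
minuscule flag variety of a possibly larger group. We also give the uniform
description of $X_\lb$ that was missing in \cite{Pa}: it consists of the points
$[v]$ such that, for every $g\in G$, all edges of the weight polytope of $gv$ are
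parallel to roots. Moreover, no other closed $G$-stable subvariety of
$\PP(V_\lb)$ has equivariant cohomology $\cC(V_\lb)$ (Theorem~\ref{unique}).

Theorem~\ref{type} does not depend on any classification. The other theorems use
the known lists of simple \wmf\ modules. We make no claims for primes that are
not very good, and for $p>0$ we compute the type only for tilting modules.

Section~1 contains preliminaries. The type is computed in Section~2, and the
Gorenstein algebras are classified in Section~3. Sections~4 and~5 deal with the
varieties $X_\lb$.

\section{Generalities on endomorphism algebras}

\noindent
Let $B=TU$ be a Borel subgroup, $\te=\mathrm{Lie}\,T$, and $S=\bk[\te]$. We use
the symbols $W$, $w_0$, $\Delta^+$, $\Pi$, $\mathcal Q$, $\mathcal P_+$ for the
Weyl group, its longest element, the positive roots, the simple roots, the root
lattice, and the dominant weights. The root subgroups $x_\ap(s)$ and root vectors
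$e_\ap$ come from a Chevalley basis, and $e=\sum_{\ap\in\Pi}e_\ap$. The height of
a weight is $\hot\nu=\frac12\sum_{\ap\in\Delta^+}(\nu,\ap^\vee)$. The weight
spaces of $V$ are denoted by $V^\nu$. For $v\in V$ and $\eta\in V^*$, the operator
$y\mapsto\eta(y)v$ is written $v\otimes\eta$, and $\eta x$ means $\eta\circ x$.
The Poincar\'e series of a graded space $C$ is $\cF(C;q)$.

The following facts are due to Kostant \cite{Ko} for $p=0$. For very good $p$,
see \cite[\S\S7,\,8,\,13]{J2} and \cite[\S\S2.3,\,3]{Ri}.
\begin{itemize}
\item $J\simeq S^W$ is a polynomial algebra $\bk[f_1,\dots,f_l]$, over which both
$S$ and $\bk[\g]$ are free.
\item Each fibre of $\g\to\te/W$ contains a unique regular orbit. The complement
of this orbit in the fibre has codimension at least $2$, and the morphism is
smooth along the orbit. For $t\in\te$, the element $e+t$ is regular and has the
same image as $t$.
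\item $\bk[\g]/J_+\bk[\g]=\bk[G/G_e]$, and $G_e=Z(G)\times A$ with $A\subset U$.
\item Set $D=\prod_{\ap\in\Delta^+}\ap\in S$. If $D(t)\ne0$, then $G_t=T$, and
$e+t=u(t){\cdot}t$ for a unique $u(t)\in U$, which depends regularly on $t$.
\end{itemize}
Since $p$ is zero or very good, the linear factors of $D$ are pairwise
non-proportional.

We regard the elements of $\cC(V)$ as equivariant morphisms $\g\to\End V$.
Evaluation at $e$ makes $V$ a left, and $V^*$ a right, $\cR(V)$-module. An element
of degree $n$ raises the heights of weights by $n$. If $V$ is indecomposable, then
$\cR(V)_0=\End_G V$ is local, and hence so is $\cR(V)$.

Put $\hg=\g\times_{\te/W}\te$. This scheme is finite and flat over $\g$. It is
smooth along the image of
\begin{equation}\label{cover}
 G\times\te\to\hg,\qquad (g,t)\mapsto(g{\cdot}(e+t),t),
\end{equation}
and this image is open, with complement of codimension at least $2$. Hence $\hg$
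is a normal irreducible variety. The algebra $\hC(V)=S\otimes_J\cC(V)$ consists of
the equivariant morphisms $\hg\to\End V$, and $\hC(V)/S_+\hC(V)=\cR(V)$.

\begin{lem}\label{generic}
{\sf (i)} The map $\phi\mapsto\phi(t,t)$ embeds $\hC(V)$ in $\End_T(V)\otimes S$
and becomes bijective once $D$ is inverted. In particular, $\cC(V)$ is a finitely
generated torsion-free $J$-module of rank $\sum_\nu(\dim V^\nu)^2$, and it is
commutative if and only if $V$ is \wmf.

{\sf (ii)} Let $z:\te\to\End V$ be a polynomial map such that $u(t)^{-1}z(t)u(t)$
commutes with $T$ whenever $D(t)\neq0$. Then $z(t)=\phi(e+t,t)$ for a unique
$\phi\in\hC(V)$.
\end{lem}
\begin{proof}
The map $(gT,t)\mapsto(g{\cdot}t,t)$ identifies $G/T\times\te_D$ with $\hg_D$,
which gives (i). In (ii), the formula $\phi(t,t)=u(t)^{-1}z(t)u(t)$ therefore
defines an equivariant morphism on $\hg_D$. Its pull-back under \eqref{cover} is
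$(g,t)\mapsto gz(t)g^{-1}$, which is regular everywhere. The image of
\eqref{cover} contains the general point of every prime divisor, so $\phi$ has no
poles. Since $\hg$ is normal, $\phi$ is regular.
\end{proof}

For $\lb\in\mathcal P_+$, let $V_\lb$ be the indecomposable tilting module with
highest weight $\lb$. If $p=0$, this is the simple module. Its dual is
$V_{-w_0\lb}$. Set $\cC(V,V')=(\Hom(V,V')\otimes\bk[\g])^G$.

\begin{lem}\label{free}
If $V$ and $V'$ are tilting, then $\cC(V,V')$ is free over $J$, and evaluation at
$e$ identifies its reduction modulo $J_+$ with $\Hom_{G_e}(V,V')$. Its Poincar\'e
series is the same as for the modules in characteristic zero with the same
characters.
\end{lem}
\begin{proof}
The $G$-module $\bk[\g]$ has a good filtration \cite[4.4]{AJ}. Good filtrations
pass to tensor products and to cokernels of injective maps. On modules with a good
filtration, the functor of invariants is exact, and the dimension of the
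invariants is determined by the character \cite[II.4]{J1}. Apply this successively
to $\Hom(V,V')\otimes\bk[\g]/(f_1,\dots,f_i)$. We find that $f_1,\dots,f_l$ is a
regular sequence on $\cC(V,V')$, with quotient
$(\Hom(V,V')\otimes\bk[G/G_e])^G=\Hom_{G_e}(V,V')$.
\end{proof}

Let $\chi_\lb$ be the Weyl character and $m_\lb^\nu$ the multiplicity of $\nu$ in
it. Lusztig's $q$-analogue of $m_\lb^\nu$ is
\begin{equation}\label{lusztig}
 m_\lb^\nu(q)=\sum_{w\in W}\det(w)\,\mathcal P_q\bigl(w(\lb+\rho)-\nu-\rho\bigr),
 \qquad \sum_\gamma\mathcal P_q(\gamma)e^\gamma=\prod_{\ap\in\Delta^+}(1-qe^\ap)^{-1}.
\end{equation}
We have $m_\lb^\nu(1)=m_\lb^\nu$ for all $\nu$. For dominant $\nu$, the polynomial
$m_\lb^\nu(q)$ is zero if $m_\lb^\nu=0$, and otherwise it has nonnegative
coefficients and degree $\hot(\lb-\nu)$; see \cite[\S4]{Pa}.

We count $0$ among the minuscule weights. In what follows, $\mu$ is always the
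minuscule dominant weight in $\lb+\mathcal Q$. Write the character of $V_\lb$ as
$\sum_\nu n_\nu\chi_\nu$, and put
\[
  M_\lb(q)=\sum_\nu n_\nu\, m_\nu^\mu(q),\qquad M_\lb=M_\lb(1)=\dim V_\lb^\mu .
\]
For $p=0$, this is just $m_\lb^\mu(q)$. Each $\chi_\nu$ attains its largest
multiplicity at $\mu$, and $n_\nu\ge0$. Hence $M_\lb$ is the largest weight
multiplicity of $V_\lb$.

\begin{lem}\label{minus}
The algebra $\cC(V_\mu)$ is isomorphic to the polynomial algebra $S^{W_\mu}$. The
right $\cC(V_\mu)$-module $\cC(V_\mu,V_\lb)$ is graded free, and $M_\lb(q)$ counts
the elements of a homogeneous basis by degree.
\end{lem}
\begin{proof}
The weights of $V_\mu$ form one $W$-orbit. So, sending $\phi$ to the eigenvalue of
$\phi(t)$ on $V_\mu^\mu$, we embed $\cC(V_\mu)$ in $S^{W_\mu}$. For $p=0$, this map
is bijective by \cite[Theorem~2.5]{Pa}. A very good prime is not a torsion prime
for any Levi subgroup of $G$. Hence $S^{W_\mu}$ is a polynomial algebra with the
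same degrees as in characteristic zero \cite{De}, and Lemma~\ref{free} gives
bijectivity for $p>0$.

Being free over $J$, the module $\cC(V_\mu,V_\lb)$ has depth $l$ over $S^{W_\mu}$,
and is therefore free over this polynomial ring. For $p=0$, Gupta's formula
(\cite{Gu}, see \cite[(4.2)]{Pa}) reads
\[
 \cF(\cC(V_\mu,V_\nu);q)=\sum_{\kappa\in\mathcal P_+}
 m_\nu^\kappa(q)\,m_\mu^\kappa(q)\,\cF(S^{W_\kappa};q).
\]
Only $\kappa=\mu$ contributes. By Lemma~\ref{free}, we get
$\cF(\cC(V_\mu,V_\lb);q)=M_\lb(q)\cF(S^{W_\mu};q)$ for every $p$.
\end{proof}

\section{The socle and the type of endomorphism algebras}

\noindent
Let $V$ be indecomposable, and let $\me$ be the radical of $\cR=\cR(V)$. The
{\it left socle\/} of $\cR$ is $\{x\mid\me x=0\}$, and the {\it right socle\/} is
$\{x\mid x\me=0\}$. If $\cC(V)$ is free over $J$, then its {\it type\/} is the
dimension of the left socle, and its {\it canonical bimodule\/} is
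$\Hom_J(\cC(V),J)$. We say that $\cC(V)$ is {\it Gorenstein\/} if it is free over
$J$ and has type one. For commutative algebras, these are the usual notions.

In this section $V=V_\lb$, with $\lb\in\mathcal P_+$ arbitrary. By
Lemma~\ref{free}, $\cC=\cC(V)$ is free over $J$ and $\cR=\End_A(V)$. Let $v_+$ and
$v_-$ be highest and lowest weight vectors, and let $\eta_\pm\in V^*$ be the weight
vectors with $\eta_\pm(v_\pm)=1$. Note that $v_+$ and $\eta_-$ are $U$-invariant.

\begin{prop}\label{cyclic}
We have $\cR v_-=V$ and $\eta_+\cR=V^*$.
\end{prop}
\begin{proof}
The second equality is the first one for $V^*$. Passing to tensor factors, we may
assume that $G$ is simple. For $p=0$, the claim follows from
\cite[Theorem~B]{FFR}, which says that $V$ is generated by $v_-$ over a commutative
subalgebra of $U(\g)$ containing $\g_e$. The next argument works for all $p$. It
uses Bott--Samelson varieties in the manner of Soergel \cite{So}.

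Let $\mathrm{Gr}$ be the affine Grassmannian of the complex dual group, and take
cohomology with coefficients in $\bk$. Under the geometric Satake equivalence
\cite{MV}, we have $V=H^*(\mathrm{Gr},\mathcal E)$ for a perverse sheaf
$\mathcal E$, and $V^\nu$ lies in degree $2\hot\nu$. We need three results.
\begin{itemize}
\item $\mathcal E$ is the indecomposable parity sheaf on the Schubert variety
$\mathrm{Gr}_{\le\lb}$, of dimension $d=2\hot\lb$; see \cite[Corollary~1.6]{MR} and
\cite[Proposition~3.3]{JMW2}.
\item If $\pi:Z\to\mathrm{Gr}_{\le\lb}$ is a Bott--Samelson resolution, then this
parity sheaf is a direct summand of $\pi_*\bk_Z[d]$; see \cite[\S4.1]{JMW1}.
\item For a suitable choice of the root vectors $e_\ap$, the Hopf algebra
$H_*(\mathrm{Gr})$ is $\bk[G_e]$, and its coaction on $V$ is dual to the action of
$H^*(\mathrm{Gr})$ by cup product; see \cite[Theorem~1.1 and \S3]{YZ}.
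\end{itemize}
By the last one, every $H^*(\mathrm{Gr})$-linear endomorphism of $V$ lies in $\cR$.
By the first two, $V$ is a direct summand of the graded $H^*(\mathrm{Gr})$-module
$H^{*+d}(Z)$. Let $\mathrm{pr}$ be the projection onto it. As $v_-$ has degree
$-d$, we may assume that $v_-=1\in H^0(Z)$. Given $v\in V$, the endomorphism
$y\mapsto\mathrm{pr}(v\cup y)$ of $V$ is $H^*(\mathrm{Gr})$-linear and takes $v_-$
to $v$.
\end{proof}

\begin{prop}\label{socles}
The right socle of $\cR$ is $V^A\otimes\eta_-$, and the left socle is
$v_+\otimes(V^*)^A$.
\end{prop}
\begin{proof}
Since $V$ is a cyclic module over a local algebra, $\me V$ is its only maximal
submodule. The hyperplane $\ker\eta_-$ is a submodule, because $\cR$ does not lower
heights. Hence $\me V=\ker\eta_-$. Thus $x\me=0$ if and only if $x=v\otimes\eta_-$
for some $v\in V$. As $\eta_-$ is $A$-invariant, such an operator lies in $\cR$
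exactly when $v\in V^A$. The second claim is the first one for $V^*$.
\end{proof}

For $p=0$, the next statement amounts to the description of $V^A$ due to Brylinski
\cite{Bry} (for $\mu=0$) and Graham \cite{Gr}.

\begin{prop}\label{degrees}
Both socles of $\cR$ have Poincar\'e polynomial $q^{\hot(\lb+\mu)}M_\lb(q)$.
\end{prop}
\begin{proof}
Let $\eta'_-$ be the covector $\eta_-$ for $V_\mu$. By Lemma~\ref{minus}, the algebra
$\cR(V_\mu)=S^{W_\mu}/(J_+)$ is a complete intersection, so its socle is a line. By
Proposition~\ref{socles}, this line lies in degree $2\hot\mu$.

The centre $Z(G)$ acts on $V_\mu$ and on $V$ by the same character. Hence
Lemmas~\ref{free} and \ref{minus} show that $\Hom_A(V_\mu,V)$ is a free right
$\cR(V_\mu)$-module, whose socle has Poincar\'e polynomial $q^{2\hot\mu}M_\lb(q)$.
As in the previous proof, this socle is $V^A\otimes\eta'_-$. If $v\in V^A$ is
homogeneous of height $h$, then $v\otimes\eta'_-$ has degree $h+\hot\mu$, whereas
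$v\otimes\eta_-$ has degree $h+\hot\lb$. This gives the formula for the right socle.
For the left one, replace $V$ with $V^*$ and note that $M_{-w_0\lb}(q)=M_\lb(q)$.
\end{proof}

We arrive at the first main result. In it, $\bk$ stands for the $\cC$-module
$\cR/\me$.

\begin{thm}\label{type}
Let $\lb$ be any dominant weight, $\cC=\cC(V_\lb)$, and $\cR=\cR(V_\lb)$.
\begin{itemize}
\item[\sf (i)] Every nonzero two-sided ideal of $\cR$ contains the line
$\bk\, v_+\otimes\eta_-$, which is the intersection of the two socles. The canonical
bimodule of $\cC$ is generated by one element.
\item[\sf (ii)] Each of the two socles has Poincar\'e polynomial
$q^{\hot(\lb+\mu)}M_\lb(q)$. In particular, the type of $\cC$ is the largest weight
multiplicity $M_\lb$. This number also equals $\dim\Ext^l_\cC(\bk,\cC)$, and it is
the minimal number of generators of the canonical bimodule as a left or as a right
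module.
\item[\sf (iii)] The following are equivalent: $V_\lb$ is \wmf; $\cC$ is
commutative; $\cC$ is Gorenstein; $\cC$ has finite injective dimension as a left
module over itself.
\end{itemize}
\end{thm}
\begin{proof}
By Proposition~\ref{socles}, the two socles meet in $\bk\, v_+\otimes\eta_-$. Since
$\me$ is nilpotent, a nonzero two-sided ideal contains a nonzero element killed by
$\me$ on both sides. The reduction of $\Hom_J(\cC,J)$ modulo $J_+$ is $\cR^*$. The
spaces $\cR^*/\me\cR^*$, $\cR^*/\cR^*\me$, and $\cR^*/(\me\cR^*+\cR^*\me)$ are dual
to the right socle, the left socle, and their intersection. So the graded Nakayama
lemma and Proposition~\ref{degrees} give the numbers of generators. As
$f_1,\dots,f_l$ is a central regular sequence, Rees' lemma yields
\begin{equation}\label{rees}
 \Ext^{l+i}_\cC(\bk,\cC)\simeq\Ext^i_\cR(\bk,\cR),\qquad i\ge0 .
\end{equation}
For $i=0$, the right-hand side is the left socle. This proves (i) and (ii).

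The first three conditions in (iii) are equivalent by (ii) and Lemma~\ref{generic}.
They imply the fourth, since a commutative Gorenstein ring of finite Krull dimension
has finite injective dimension. Conversely, suppose that the fourth condition holds.
By \eqref{rees} and duality, $\mathrm{Tor}_i^\cR(\cR^*,\bk)=0$ for large $i$. So the
minimal free resolution of the right module $\cR^*$ is finite. A map between nonzero
free modules with entries in $\me$ kills a socle vector and cannot be injective.
Hence $\cR^*$ is free, necessarily of rank one, and the left socle of $\cR$ is a line.
\end{proof}

\begin{exa}
Let $p=0$, and let $\g$ be simple, with Coxeter number $h$ and exponents
$m_1,\dots,m_l$. Then $\cC(\g)$ has type $l$, with socle degrees $h-1+m_i$. For
$\g=\mathfrak{so}_5$, \cite[Theorem~4.1]{Pa} gives
$\cF(\cR;q)=1+q+3q^2+2q^3+3q^4+q^5+q^6$. This polynomial is symmetric, although the
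type is $2$.
\end{exa}

\section{The classification of Gorenstein endomorphism algebras}

\noindent
Now $V$ is an arbitrary indecomposable $G$-module, and $\cC$, $\hC$, $\cR$ are the
algebras attached to it. For simple $V$, the symbols $v_\pm$ and $\eta_\pm$ have the
same meaning as before.

\begin{prop}\label{criterion}
The algebra $\cC$ is Gorenstein if and only if $V$ is simple and \wmf,
$\cR v_-=V$, and $\eta_+\cR=V^*$. In this case, the map $\cR\to V$, $x\mapsto xv_-$,
is bijective.
\end{prop}
\begin{proof}
``$\Rightarrow$''. Let $\lb$ be a weight of $V$ of maximal height. Choose
$v_-\in V^{w_0\lb}$ and a weight vector $\eta_-\in V^*$ with $\eta_-(v_-)=1$. The
group $U$ fixes $\eta_-$ and acts trivially on $V^\lb$. For $\ap\in\Pi$, we have
$x_{-\ap}(\ap(t)){\cdot}(e+t)=e+s_\ap t$. Composing such elements, we obtain a
morphism $g:\te\to G$ with $g(0)=1$ and $g(t){\cdot}(e+t)=e+w_0t$. For
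$v\in V^\lb\otimes S$, set
\[
  z_v(t)=v(t)\otimes\eta_-g(t).
\]
If $D(t)\ne0$, then $n=u(w_0t)^{-1}g(t)u(t)$ takes $t$ to $w_0t$, and so it is a
representative of $w_0$ in $N_G(T)$. Therefore
$u(t)^{-1}z_v(t)u(t)=v(t)\otimes\eta_-n$ commutes with $T$. By
Lemma~\ref{generic}(ii), we may regard $z_v$ as an element of $\hC$. For
$\phi\in\hC$, the operator $\phi(e+t,t)=u(t)\phi(t,t)u(t)^{-1}$ acts on $V^\lb$ as
$\phi(t,t)$ does. Hence the $z_v$ form a left ideal of $\hC$.

The image $I$ of this ideal in $\cR$ consists of the classes $\bar z_v$ with constant
$v\in V^\lb$, and $\bar z_vv_-=v$. So $I$ is a nonzero left ideal on which the
evaluation $x\mapsto xv_-$ is injective. The left socle is a line, so it lies in
every nonzero left ideal, and in particular in $I$. It follows that the evaluation
is injective on all of $\cR$. By Lemma~\ref{generic}(i),
\[
 \sum_\nu\dim V^\nu\ \ge\ \dim\cR\ =\ \sum_\nu(\dim V^\nu)^2 .
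\]
Hence $V$ is \wmf, and $\cR\simeq V$ as left modules. The socle of the $\cR$-module
$V$ is the line $V^\lb$, and therefore $\eta_+\cR=V^*$.

A nonzero $G$-submodule $V'\subset V$ is a sum of weight spaces. For $\phi\in\cC$, it
is thus stable under $\phi(x)$ for all $x\in G{\cdot}\te$, and so for all $x\in\g$.
Being an $\cR$-submodule, $V'$ contains $V^\lb$. Then it contains $v_-$, and $V'=V$.

``$\Leftarrow$''. Let $\lb$ be the highest weight, and place $V^\nu$ in degree
$\hot(\lb+\nu)$. The $S$-linear map
\[
 \hC\to V\otimes S,\qquad \phi\mapsto\phi(e+t,t)v_- ,
\]
preserves degrees and is onto modulo $S_+$. Hence it is onto. Both sides are
torsion-free of the same rank, so it is bijective. Thus $\hC$, and with it its direct
summand $\cC$, is free over $J$, and $\cR\simeq V$. The socle of $V$ is a line because
$V^*$ is cyclic.
\end{proof}

Let $V$ be \wmf, and let $\epsilon_\nu\in\End_T(V)$ be the projector onto a weight
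line $V^\nu$. Define
\[
 \delta_V(\nu)=\sum_{\ap\in\Delta^+}\deg_s\bigl(x_\ap(s)\,\epsilon_\nu\,x_\ap(-s)\bigr).
\]
If $V$ is simple with highest weight $\lb$, then
$\delta_V(\lb)=\sum_{\ap\in\Delta^+}(\lb,\ap^\vee)=2\hot\lb$.

\begin{lem}\label{delta}
If $\cC$ is Gorenstein and $\lb$ is the highest weight of $V$, then
$\delta_V(\nu)\le2\hot\lb$ for all weights $\nu$ of $V$.
\end{lem}
\begin{proof}
By Proposition~\ref{criterion}, $\hC$ is commutative. The $S$-linear form
$\xi(\phi)=\eta_+(\phi(e+t,t)v_-)$ on $\hC$ lowers degrees by $d=2\hot\lb$, and its
reduction does not vanish on the socle of $\cR$. So the pairing $\xi(\phi\psi)$ is
perfect modulo $S_+$, and hence perfect.

Let $\theta:\hC\to S$ be the algebra homomorphism that takes $\phi$ to the eigenvalue
of $\phi(t,t)$ on $V^\nu$. There is a nonzero homogeneous $z\in\hC$ of degree $d$ with
$\xi(\phi z)=\theta(\phi)$ for all $\phi$. As the pairing is perfect,
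$\phi z=\theta(\phi)z$. By Lemma~\ref{generic}(i), this forces
$z(t,t)=c(t)\epsilon_\nu$, where $c\in S$ is nonzero of degree $d$. For
$s=-1/\ap(t)$, we have $t+e_\ap=x_\ap(s){\cdot}t$, and therefore
\[
  z(t+e_\ap,t)=c(t)\,x_\ap(s)\,\epsilon_\nu\,x_\ap(-s).
\]
The left-hand side is polynomial in $t$. Hence $c$ is divisible by $\ap^n$, where $n$
is the summand of $\delta_V(\nu)$ corresponding to $\ap$. The positive roots are
pairwise coprime in $S$, so $\delta_V(\nu)\le d$.
\end{proof}

The next lemma is a form of the Carrell--Peterson criterion for rational smoothness
\cite{Ca}. We include a direct proof.

\begin{lem}\label{CP}
Suppose that some weight of $\chi_\lb$ has multiplicity greater than one. Then
$\chi_\lb$ has a weight $\nu$ for which the number of pairs
$(\ap,j)\in\Delta^+\times(\mathbb Z\setminus\{0\})$ with $m_\lb^{\nu+j\ap}\ne0$ exceeds
$2\hot\lb$.
\end{lem}
\begin{proof}
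Take a dominant weight $\nu$ of maximal length with $m_\lb^\nu>1$. For $j\ge1$ and
$\ap\in\Delta^+$, the weight $\nu+j\ap$ is longer than $\nu$, so
$m_\lb^{\nu+j\ap}\le1$. Let $N$ be the number of pairs in question with $j\ge1$.
Differentiating \eqref{lusztig}, we get
\[
 \frac{d}{dq}m_\lb^\nu(q)\Big|_{q=1}=\sum_{\ap\in\Delta^+}\sum_{j\ge1}m_\lb^{\nu+j\ap}=N .
\]
The polynomial $m_\lb^\nu(q)$ has degree $\hot(\lb-\nu)$ and no constant term, and its
coefficients are nonnegative integers with sum at least $2$. Hence $N>\hot(\lb-\nu)$.
By the symmetry of root strings, the total number of pairs is
$2N+\sum_{\ap\in\Delta^+}(\nu,\ap^\vee)=2N+2\hot\nu>2\hot\lb$.
\end{proof}

We now recall the lists of simple \wmf\ modules for a simple group $G$, with the
fundamental weights $\vp_i$ numbered as in \cite{Pa}. For $p=0$, the highest weight is
minuscule or is one of
\begin{equation}\label{howe}
 (A_n,m\vp_1),\quad(A_n,m\vp_n),\quad(B_n,\vp_1),\quad(C_3,\vp_3),\quad(G_2,\vp_1);
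\end{equation}
see \cite[4.6]{Ho}. For very good $p>0$, a restricted highest weight of a simple \wmf\
module is minuscule, or occurs in \eqref{howe} with $m<p$, or is one of
\begin{equation}\label{seitz}
 (A_n,\,c\vp_i+(p-1-c)\vp_{i+1})\ \ (0\le c<p),\quad
 (C_n,\tfrac{p-1}2\vp_n),\quad (C_n,\vp_{n-1}+\tfrac{p-3}2\vp_n).
\end{equation}
Conversely, the simple modules with highest weights \eqref{seitz} are \wmf. These
results are due to Seitz and to Zalesskii and Suprunenko; see \cite[Table~1]{TZ}. By
inspection, every such restricted weight satisfies
\begin{equation}\label{small}
  (\lb,\ap^\vee)<p\quad\text{for all }\ap\in\Delta^+ .
\end{equation}
The same then holds for semisimple $G$.

\begin{thm}\label{class}
Let $V$ be an indecomposable $G$-module. The algebra $\cC(V)$ is Gorenstein if and only
if $V$ is simple and \wmf\ and, when $p>0$, each restricted factor $L_i$ in the
Steinberg decomposition $V=L_0\otimes L_1^{(1)}\otimes\dots\otimes L_r^{(r)}$ is a Weyl
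module.
\end{thm}
\begin{proof}
For $p=0$, this is contained in Theorem~\ref{type}. Let $p>0$.

``$\Leftarrow$''. A simple Weyl module is tilting, so Proposition~\ref{cyclic} applies
to each $L_i$. In a weight basis, raising matrix entries to the power $p^i$ maps
$\cC(L_i)$ into $\cC(L_i^{(i)})$. Tensor products of elements of the algebras
$\cC(L_i^{(i)})$ lie in $\cC(V)$. Hence $\cR v_-=V$ and $\eta_+\cR=V^*$, and we conclude
by Proposition~\ref{criterion}.

``$\Rightarrow$''. By Proposition~\ref{criterion}, $V$ is simple and \wmf. So each $L_i$
is \wmf; let $\lb_i$ be its highest weight. The definition of $\delta$ shows that
$\delta_V(\sum p^i\nu_i)=\sum p^i\delta_{L_i}(\nu_i)$. Fix $i$, and take $\nu_j=\lb_j$
for $j\ne i$. Lemma~\ref{delta} then gives
\begin{equation}\label{bound}
 \delta_{L_i}(\nu)\le2\hot\lb_i\quad\text{for all weights $\nu$ of $L_i$.}
\end{equation}

Consider $\bigoplus_{j\in\mathbb Z}L_i^{\nu+j\ap}$ as a module over the subgroup $SL_2$
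attached to $\ap$. By \eqref{small}, its composition factors are restricted, so their
weights form unbroken symmetric strings. These weights all have the same parity, and so
any two composition factors would have a weight in common. As $L_i$ is \wmf, the module
is simple and restricted. This has two consequences. First, the set of weights of $L_i$
is saturated, and hence equals the set of weights of $\chi_{\lb_i}$. Second,
$\deg_s(x_\ap(s)\epsilon_\nu x_\ap(-s))$ is one less than the length of the $\ap$-string
through $\nu$. Thus $\delta_{L_i}(\nu)$ is the number of pairs in Lemma~\ref{CP}. By
\eqref{bound} and that lemma, $\chi_{\lb_i}$ is multiplicity free. It is therefore the
character of $L_i$, and $L_i$ is a Weyl module.
\end{proof}

\begin{exa}
If a weight in \eqref{seitz} is neither minuscule nor listed in \eqref{howe}, then the
corresponding simple module has a commutative $\g$-endomorphism algebra that is not
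Gorenstein. For instance, let $G=SL_3$, $p=5$, and $\lb=2\vp_1+2\vp_2$. Then
$\dim V=19$, $\delta_V(0)=12$, and $2\hot\lb=8$.
\end{exa}

\begin{rem}
Panyushev's theorem does not extend to symmetric spaces either, even for $p=0$. Let
$K=GL_2\times GL_4$ act on $\mathfrak p=\Hom(\bk^2,\bk^4)\oplus\Hom(\bk^4,\bk^2)$, and
let $V=\wedge^2\bk^4$. Then $(\End V\otimes\bk[\mathfrak p])^K$ is the restriction of
$(\End V\otimes\bk[\mathfrak{gl}_4])^{GL_4}$ to the matrices of rank at most $2$. By
Lemma~\ref{minus}, the latter algebra is $\bk[a_1,a_2,b_1,b_2]$, where $a_i$ and $b_i$
are the elementary symmetric functions in $t_1,t_2$ and in $t_3,t_4$. Diagonalisable
matrices are dense among those of rank at most $2$. So the kernel of the restriction
consists of the functions that vanish whenever two of the $t_i$ do. It is the ideal
$(a_1b_2,a_2b_1,a_2b_2)$, which has height two and three minimal generators. The
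quotient is commutative but not Gorenstein.
\end{rem}

\section{The equivariant cohomology of the varieties $X_\lb$}

\noindent
From now on, $\bk=\CC$, the group $G$ is simple, and $V=V_\lb$ is \wmf. Cohomology has
complex coefficients. Doubling degrees, we identify $J$ with $H^*_G(pt)$ and $S$ with
$H^*_T(pt)$. Replacing $G$ by a maximal compact subgroup, as is done in \cite{Pa}, does
not change equivariant cohomology. The general facts that we use can be found in
\cite{Bri}.

The variety $X_\lb\subset\PP(V)$ of \cite[\S6]{Pa} is defined as follows. If $G=SL(E)$
and $V=S^mE$, it consists of the products of $m$ linear forms. In all other cases, it is
the closure of the orbit of the line $V^\mu$.

To each $V$ we attach a semisimple group $\tilde G$ with a homomorphism $G\to\tilde G$, a
minuscule $\tilde G$-module $\tilde V$ with closed orbit $Y\subset\PP(\tilde V)$, and a
finite group $\Gamma\subset GL(\tilde V)$. By \eqref{howe}, Table~1 covers all cases. In
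its second row, $\Gamma$ permutes the tensor factors. In the last three rows, the
generator of $\Gamma$ acts by $1$ on $V$ and by $-1$ on the other summand. In every case,
$\Gamma$ commutes with $G$ and $\tilde V^\Gamma=V$.

\begin{table}[htb]
\caption{Minuscule covers of the weight multiplicity free representations}
\begin{tabular}{ccccc}
$(G,\lb)$ & $\tilde G$ & $\tilde V$ & $Y$ & $\Gamma$\\ \hline\hline
$\lb$ minuscule & $G$ & $V$ & $G/P_\lb$ & $1$\\
$(A_n,m\vp_1)$, $(A_n,m\vp_n)$ & $G^m$ & $E^{\otimes m}$ & $(\PP^n)^m$ & $\Sigma_m$\\
$(B_n,\vp_1)$ & $Spin_{2n+2}$ & $V\oplus\CC$ & quadric & $\mathbb Z/2$\\
$(G_2,\vp_1)$ & $Spin_8$ & $V\oplus\CC$ & quadric & $\mathbb Z/2$\\
$(C_3,\vp_3)$ & $SL_6$ & $\wedge^3\CC^6=V\oplus\CC^6$ & $Gr(3,6)$ & $\mathbb Z/2$\\ \hline
\end{tabular}
\end{table}

A principal $\mathfrak{sl}_2$ of $\g$ remains principal in $\tilde\g$. This is clear in
the first two rows, and in the others $e$ has Jordan type $(2n+1,1)$, $(7,1)$, and $(6)$.
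Hence $\te$ contains regular elements of $\tilde\g$, and the centraliser $\tilde T$ of
$T$ is a maximal torus of $\tilde G$. The set $Y^T=Y^{\tilde T}$ consists of all the
$\tilde T$-weight lines of $\tilde V$. For the positive roots of $\tilde G$ determined by
$e$, the vector $v_-\in V$ is a lowest weight vector of $\tilde V$.

\begin{lem}\label{quot}
The group $\Gamma$ preserves $Y$, and the $\Gamma$-invariant projection $\tilde V\to V$
induces a $G$-equivariant homeomorphism $Y/\Gamma\to X_\lb$.
\end{lem}
\begin{proof}
Since $Y$ is compact, it suffices to show that $\Gamma$ preserves $Y$, and that the
projection is defined on $Y$, has image $X_\lb$, and has the $\Gamma$-orbits as fibres.
The first row is trivial, and the second follows from unique factorisation. In the third
and fourth rows, we project the quadric $Q(v)+z^2=0$ from the point $[0:1]$, which is not
on it. The result is a double cover of $\PP(V)$, and the orbit of the non-isotropic line
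$V^0$ is dense in $\PP(V)$.

In the last row, let $E=\CC^6$, with symplectic form $\langle\ ,\ \rangle$ and invariant
bivector $\sigma$. Then $\wedge^3E=V\oplus(E\wedge\sigma)$. The volume form and the
symplectic form give $G$-isomorphisms $\wedge^3E\to\wedge^3E^*\to\wedge^3E$. Their
composite preserves $Y$ and acts on it by $F\mapsto F^\perp$. So this composite is not
scalar, but its square is. By Schur's lemma, it is proportional to the generator of
$\Gamma$. Hence $\Gamma$ preserves $Y$. No nonzero $y\wedge\sigma$ with $y\in E$ is
decomposable, so the projection is defined on $Y$.

Let $w=v+y\wedge\sigma$ be decomposable, with $v\in V$. Then $(xw)\wedge w=0$ for all
$x\in\g$. The two summands of $\wedge^3E$ are orthogonal for the wedge pairing, and on
$E\wedge\sigma$ this pairing is a nonzero multiple of $\langle\ ,\ \rangle$. Therefore
$v$ determines the linear form $x\mapsto\langle xy,y\rangle$ on $\g=\mathfrak{sp}(E)$. In
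other words, it determines $y^2\in S^2E$, and hence $y$ up to sign. So the fibres are the
$\Gamma$-orbits.

Finally, let $y_{\pm1},y_{\pm2},y_{\pm3}$ be a symplectic basis of weight vectors. By
Witt's theorem, the non-Lagrangian $3$-planes form a single $G$-orbit, which is dense in
$Y$. This orbit contains $[y_1\wedge y_2\wedge y_{-2}]$, whose projection is the weight
line $V^{\vp_1}=V^\mu$. Thus the image of $Y$ is $X_\lb$.
\end{proof}

\begin{thm}\label{conj}
Let $V_\lb$ be a simple \wmf\ module of a simple group $G$. Then $X_\lb$ is rationally
smooth of dimension $2\hot\lb$, its odd cohomology vanishes, and
\[
  H^*_G(X_\lb)\simeq\cC(V_\lb),\qquad H^*(X_\lb)\simeq\cR(V_\lb)
\]
as graded $J$-algebras. That is, Conjecture~6.2 of \cite{Pa} is true.
\end{thm}
\begin{proof}
By Lemma~\ref{quot}, $X_\lb$ is a rational homology manifold,
$H^*(X_\lb)=H^*(Y)^\Gamma$, and $H_G^*(X_\lb)=H^*_G(Y)^\Gamma$. The last module is free
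over $J$, with reduction $H^*(Y)^\Gamma$.

Lemma~\ref{minus} for $\tilde G$ and Borel's description of $H^*_{\tilde G}(Y)$ give an
isomorphism $c\mapsto\phi_c$ from $H^*_{\tilde G}(Y)$ onto the
$\tilde\g$-endomorphism algebra of $\tilde V$. It is characterised by the rule
\begin{equation}\label{rule}
 \phi_c(t)\,y=c|_{[y]}(t)\,y\qquad\text{for all $\tilde T$-weight vectors }y\in\tilde V .
\end{equation}
We have $H^*_G(Y)=J\otimes_{H^*_{\tilde G}(pt)}H^*_{\tilde G}(Y)$. Restricting the maps
$\phi_c$ to $\g$, we thus obtain a homomorphism of graded $J$-algebras
\[
 H^*_G(Y)\to(\End\tilde V\otimes\CC[\g])^G,\qquad c\mapsto\phi_c ,
\]
which satisfies \eqref{rule} for $t\in\te$. The group $\Gamma$ permutes the points of
$Y^T$, and $\phi_c$ is determined by its restriction to $\te$. Hence \eqref{rule} shows
that this homomorphism is $\Gamma$-equivariant. For invariant $c$, the values of $\phi_c$
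therefore preserve $\tilde V^\Gamma=V$, and we get a homomorphism
\[
  \Phi:H^*_G(X_\lb)\to\cC(V).
\]

Since $e$ is regular in $\tilde\g$, Proposition~\ref{criterion} for $\tilde G$ shows that
$c\mapsto\phi_c(e)v_-$ induces a bijection $H^*(Y)\to\tilde V$. This bijection commutes
with $\Gamma$, because $\Gamma$ fixes $v_-$. Taking invariants, we see that the composite
\[
  H^*(Y)^\Gamma\xrightarrow{\ \Phi\bmod J_+\ }\cR(V)\xrightarrow{\ x\mapsto xv_-\ }V
\]
is bijective. The second arrow is bijective by Theorem~\ref{type} and
Proposition~\ref{criterion}, and hence so is the first. As $\Phi$ is a graded map of free
$J$-modules, it is an isomorphism. The dimension of $X_\lb$ is the top degree of
$\cR(V)$, which is $2\hot\lb$.
\end{proof}

\section{A uniform description of $X_\lb$}

\noindent
For $0\ne v\in V$, let $P(v)$ be the convex hull of the weights of the nonzero components
of $v$. We call $[v]\in\PP(V)$ {\it admissible\/} if, for every $g\in G$, each edge of
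$P(gv)$ is parallel to a root. This condition is suggested by the theorem of Gelfand and
Serganova \cite{GS} on the moment polytopes of torus orbits in flag varieties.

\begin{prop}\label{adm1}
Let $X\subset\PP(V)$ be a closed $G$-stable subvariety with $H^*_G(X)\simeq\cC(V)$ as
$J$-algebras. Then every point of $X$ is admissible.
\end{prop}
\begin{proof}
Let $[v]\in X$, and let $[\nu,\nu']$ be an edge of $P(v)$. The closure of $T{\cdot}[v]$
contains a connected curve that passes through the points $V^\nu$ and $V^{\nu'}$ and is
fixed pointwise by the subtorus $(\ker(\nu-\nu'))^\circ$. Hence the restrictions
$r,r':H^*_T(X)\to S$ to these two points agree modulo $\nu-\nu'$. They are distinct,
since they take the first Chern class of $\mathcal O(-1)$ to $\nu$ and to $\nu'$.

We have $H_T^*(X)=S\otimes_JH_G^*(X)\simeq\hC(V)$. By Lemma~\ref{generic}(i), inverting
$D$ turns this algebra into a product of copies of $S_D$. So $r$ and $r'$ become two
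different projections of this product. Consequently, there are $c\in H^*_T(X)$ and
$N\ge0$ with $r(c)=D^N$ and $r'(c)=0$. Thus $\nu-\nu'$ divides $D^N$, and it is
proportional to a root.
\end{proof}

\begin{prop}\label{adm2}
Every admissible point of $\PP(V)$ lies in $X_\lb$.
\end{prop}
\begin{proof}
For $(B_n,\vp_1)$ and $(G_2,\vp_1)$, we have $X_\lb=\PP(V)$. Three cases remain.

1. Let $V=S^mE$, and let $v$ be a form in $y_0,\dots,y_n$ with an irreducible factor of
degree at least $2$. We show that $[v]$ is not admissible. Choose coordinates so that
$y_3=\dots=y_n=0$ is a general plane. By Bertini's theorem, the restriction of $v$ to this
plane is nonzero and still has an irreducible factor $f$ of degree at least $2$. Its
polytope is a face of $P(v)$.

Take a smooth point of the curve $f=0$ that is not a flex and lies on no other component.
Choose the coordinates $y_0,y_1,y_2$ so that this point is $[1:0:0]$ and its tangent line
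is $y_2=0$. Give $y_0,y_1,y_2$ the weights $0,1,2$. The part of lowest weight of the
restricted form is then proportional to $y_0^{m-2r}(y_0y_2+cy_1^2)^r$, with $c\neq0$ and
$r\ge1$. So $P(v)$ has an edge in the direction
$\varepsilon_0-2\varepsilon_1+\varepsilon_2$, which is not parallel to a root.

2. In the other two cases, we first normalise an admissible $[v]$. After translating by
$G$, we may assume that the component of $v$ of weight $\lb$ is $v_+$. We may also assume
that all components of weight $\lb-\ap$, $\ap\in\Delta^+$, vanish. Indeed, if $\lb-\ap$ is
a weight, then $e_{-\ap}v_+$ spans $V^{\lb-\ap}$. Applying $x_{-\ap}(s)$ adds
$se_{-\ap}v_+$ to this component, and otherwise changes only components of smaller height.
So we can remove the components one at a time, in order of increasing $\hot\ap$.

Now $\lb$ is a vertex of $P(v)$. Since roots are primitive vectors of $\mathcal Q$, each
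edge at $\lb$ ends at a weight $\lb-j\ap$ with $\ap\in\Delta^+$ and
$2\le j\le(\lb,\ap^\vee)$. If $\lb$ is minuscule, there is no such weight. Then $v=v_+$,
and $[v]\in X_\lb$.

3. Let $(G,\lb)=(C_3,\vp_3)$, so that $\lb=(1,1,1)$ in the standard coordinates. The
possible ends of edges at $\lb$ are the three permutations of $(1,-1,-1)$. Grade $V$ by
the sum of the coordinates of a weight. The normalisation says that the component of $v$
of degree $1$ vanishes, so it is preserved, up to a scalar, by the Levi subgroup $GL_3$.
The piece of degree $-1$ is the $GL_3$-module $S^2\CC^3\otimes\det^{-1}$, and our three
weights correspond to the three squares $y_i^2$.

Every ternary quadratic form is equivalent to one of $0$, $y_1^2$, $y_1y_2$,
$y_1y_2+y_3^2$, and each of these involves at most one square. We may thus assume that
$P(v)$ has at most one edge at $\lb$. Then $P(v)$ is a point or a segment, and
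$v\in V^\lb\oplus V^{\lb-\ap}\oplus V^{\lb-2\ap}$ for a short root $\ap$ with
$(\lb,\ap^\vee)=2$. This space is the adjoint module of the subgroup $SL_2$ attached to
$\ap$, and the orbit of the line $V^{\lb-\ap}$ is dense in its projectivisation. Since
$\lb-\ap\in W\mu$, we get $[v]\in X_\lb$.
\end{proof}

\begin{thm}\label{unique}
Let $V_\lb$ be a simple \wmf\ module of a simple group $G$. Then $X_\lb$ is the set of all
admissible points of $\PP(V_\lb)$. It is the only closed $G$-stable subvariety
$X\subset\PP(V_\lb)$, irreducible or not, such that $H^*_G(X)\simeq\cC(V_\lb)$ as graded
$J$-algebras.
\end{thm}
\begin{proof}
The first assertion follows from Theorem~\ref{conj} and Propositions~\ref{adm1} and
\ref{adm2}. By the same propositions, any $X$ as in the statement lies in $X_\lb$. Since
$H^*_G(X)$ is free over $J$, the Eilenberg--Moore spectral sequence gives
$H^*(X)\simeq\cR(V_\lb)$. In particular, $H^{4\hot\lb}(X)\ne0$, and so
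$\dim X\ge2\hot\lb=\dim X_\lb$. As $X_\lb$ is irreducible, $X=X_\lb$.
\end{proof}

\end{document}
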